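\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\FC}{\mathcal FC_{\mathrm b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf A short construction of equilibrium Kawasaki dynamics in continuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent We give a short proof of the theorem of Kondratiev, Lytvynov and R\"ockner on the existence and uniqueness of an equilibrium dynamics of infinitely many hopping particles. One application of the dominated convergence theorem produces a function of finite energy whose sublevel sets are compact in the space of simple configurations. This gives quasi-regularity directly on that space, and replaces both potential-theoretic steps of the earlier proofs. The Ruelle bound is not needed. The proof also covers Glauber dynamics and point processes with a general Papangelou intensity.
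}

\section{Introduction}

In a lattice gas with Kawasaki dynamics, particles move by jumping to vacant sites, see e.g.\ \cite{Liggett}. In the continuous version of this model, a state is a locally finite subset $\gamma$ of a space $X$ with a reference measure $m$, and a particle $x\in\gamma$ may jump to any point $y\in X$. The jump changes an observable $F$ by
\[
(D^{-+}_{xy}F)(\gamma):=F(\gamma\setminus x\cup y)-F(\gamma),
\]
where $x$ and $y$ stand for the corresponding singletons. Typically infinitely many jumps occur in every time interval, so the process cannot be built one jump at a time.

Gl\"otzl \cite{G} found conditions on the jump rates under which the formal generator is symmetric with respect to a Gibbs measure $\mu$. The process itself was constructed by Kondratiev, Lytvynov and R\"ockner \cite[Theorem~3.1]{KLR}, by means of Dirichlet forms. The main point is quasi-regularity, which they treat in two steps on the larger space $\ddot\Gamma$ of configurations with multiple points. First, following \cite{MR00,KL}, they construct a complete metric on $\ddot\Gamma$ whose distance functions lie in the domain of the form and obey a uniform energy bound. A tightness criterion then gives quasi-regularity on $\ddot\Gamma$. Second, following \cite{RS}, they show that the configurations with multiple points form an exceptional set, so that the process can be restricted to the space $\Gamma$ of simple configurations. The later existence theorems in \cite{LO,LL,FKKL} rest on the same two steps. For another approach on $\ddot\Gamma$, see Osada \cite{O} and, for jump processes, Esaki \cite{Es}.

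The aim of this note is to replace both steps by one elementary observation. Take a cylinder function, with values in $[0,1]$, that detects whether two particles in a compact set are within distance about $\eps$ of each other. As $\eps\to0$, it tends to zero at every $\gamma\in\Gamma$. A jump changes it by at most $1$, and only jumps of finite total intensity change it at all. Hence its energy tends to zero, by dominated convergence. On the other hand, particles that keep apart from each other can neither merge nor pile up in a compact set. A sum of such functions therefore has compact sublevel sets in $\Gamma$, and these sets form the nest required for quasi-regularity.

The test functions are not new. They are those of R\"ockner and Schmuland \cite{RS}, essentially in the form used by Lytvynov and Ohlerich \cite{LO}. In \cite{KLR,LO} their energies are shown to be bounded, and they serve for the second step only. What we add is that their energies tend to zero and that they give compactness as well. We thus need no metric on configurations, no criterion for tightness or exceptionality, and no Dirichlet form or process on $\ddot\Gamma$. Deriving tightness from a function with compact level sets is a familiar device, see e.g.\ \cite{BR}. Our closability argument is the usual one for jump forms \cite[Section~1.2]{FOT}, and the uniqueness argument for the martingale problem is the standard one, cf.\ \cite{AR}. As in \cite{KLR}, the general correspondence between quasi-regular Dirichlet forms and Markov processes is quoted, not reproved; what we use of it is stated in Proposition~\ref{general}.

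Section~\ref{gibbs} fixes the setting. Section~\ref{existence} contains the theorem and its proof. In Section~\ref{examples} we apply the same proof to two further classes of dynamics.

\section{Gibbs measures on configuration spaces}\label{gibbs}

Let $(X,\dist)$ be a locally compact separable metric space and $m$ a non-atomic Radon measure on $X$. The case considered in \cite{KLR} is a connected Riemannian manifold with its volume measure. We write $B(a,r)$ for open balls, and $C_0(X)$ for the continuous functions with compact support.

Let $\ddot\Gamma$ be the set of Radon measures on $X$ with values in $\{0,1,\dots,\infty\}$. It carries the vague topology, generated by the maps $\eta\mapsto\la f,\eta\ra:=\int f\,d\eta$, $f\in C_0(X)$. The configuration space $\Gamma$ is the subspace of those measures whose atoms all have mass one. We identify them with the locally finite subsets of $X$. The following facts are standard, see e.g.\ \cite{Ka}.
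\begin{itemize}
\item $\ddot\Gamma$ is Polish and $\Gamma$ is a Borel subset of it. So $\Gamma$ is a metrizable Lusin space.
\item There are $f_1,f_2,\ldots\in C_0(X)$ such that the maps $\la f_j,\cdot\ra$ separate the points of $\Gamma$ and generate its Borel $\sigma$-algebra.
\item A closed set $K\subset\ddot\Gamma$ is compact if $\sup_{\eta\in K}\eta(\Lambda)<\infty$ for every compact $\Lambda\subset X$.
\end{itemize}

Fix an activity $z>0$ and a measurable relative energy $E:X\times\Gamma\to(-\infty,+\infty]$. Let $\mu$ be a corresponding Gibbs measure. This means that $\mu$ is a probability measure on $\Gamma$ satisfying the Georgii--Nguyen--Zessin identity \cite{NZ}
\begin{equation}\label{GNZ}
\int_\Gamma\mu(d\gamma)\int_X\gamma(dx)\,F(x,\gamma)
=\int_\Gamma\mu(d\gamma)\int_X z\,m(dx)\,e^{-E(x,\gamma)}F(x,\gamma\cup x)
\end{equation}
for all measurable $F:X\times\Gamma\to[0,\infty]$. As in \cite{KLR}, we suppose that
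\begin{equation}\label{finite}
E(x,\gamma)<\infty\quad\text{for $m\otimes\mu$-a.e.\ }(x,\gamma).
\end{equation}
The remaining assumption of \cite{KLR} on $\mu$, that it has correlation functions obeying the Ruelle bound, is not made here.

\section{Existence results}\label{existence}

Let $\FC$ be the algebra of cylinder functions
\[
F(\gamma)=\psi(\la\varphi_1,\gamma\ra,\dots,\la\varphi_k,\gamma\ra),
\]
where $k\in\N$, $\varphi_i\in C_0(X)$, and $\psi:\R^k\to\R$ is bounded and continuous. It contains the constants and generates the Borel $\sigma$-algebra, so it is dense in $L^2(\mu)$.

Let $c:X\times X\times\Gamma\to[0,\infty)$ be a measurable function such that, for every compact $\Lambda\subset X$,
\begin{equation}\label{rates}
\int_\Gamma\mu(d\gamma)\int_X\gamma(dx)\int_Xm(dy)\,c(x,y,\gamma)\big(\one_\Lambda(x)+\one_\Lambda(y)\big)<\infty.
\end{equation}
The Kawasaki form is given, for $F,G\in\FC$, by
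\[
\E(F,G):=\int_\Gamma\mu(d\gamma)\int_X\gamma(dx)\int_Xz\,m(dy)\,c(x,y,\gamma)(D^{-+}_{xy}F)(\gamma)(D^{-+}_{xy}G)(\gamma).
\]
Let $J$ be the image of the measure $z\,c(x,y,\gamma)\,m(dy)\gamma(dx)\mu(d\gamma)$ under the map $(x,y,\gamma)\mapsto(\gamma,\gamma\setminus x\cup y)\in\Gamma\times\Gamma$. Then
\begin{equation}\label{form}
\E(F,G)=\int DF\,DG\,dJ,\qquad DF(\gamma,\gamma'):=F(\gamma')-F(\gamma).
\end{equation}
For compact $\Lambda\subset X$, put $S_\Lambda:=\{(\gamma,\gamma'):\gamma\cap\Lambda\ne\gamma'\cap\Lambda\}$.

\begin{lem}\label{jump}
The measure $J$ has the following properties.
\begin{description}
\item[\rm(J1)] If $\mu(A)=0$, then $J(A\times\Gamma)=J(\Gamma\times A)=0$.
\item[\rm(J2)] $J(S_\Lambda)<\infty$ for every compact $\Lambda\subset X$.
\end{description}
\end{lem}

\begin{proof}
A jump from $x\notin\Lambda$ to $y\notin\Lambda$ does not change $\gamma\cap\Lambda$, so (J2) follows from \eqref{rates}.

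Let $\mu(A)=0$. Clearly $J(A\times\Gamma)=0$. For $F(x,\gamma)=\one_A(\gamma)$ the left-hand side of \eqref{GNZ} vanishes. By \eqref{finite}, the function $h(\gamma):=m\{y:\gamma\cup y\in A\}$ is therefore zero $\mu$-a.e. Since $m(\gamma)=0$ for every $\gamma$, a second use of \eqref{GNZ} gives
\[
\int_\Gamma\mu(d\gamma)\int_X\gamma(dx)\,h(\gamma\setminus x)
=\int_\Gamma\mu(d\gamma)\int_Xz\,m(dx)\,e^{-E(x,\gamma)}h(\gamma)=0.
\]
Thus $\gamma\setminus x\cup y\notin A$ for $m(dy)\gamma(dx)\mu(d\gamma)$-a.e.\ $(x,y,\gamma)$, and so $J(\Gamma\times A)=0$.
\end{proof}

From now on, only (J1) and (J2) are used. By (J1), the $\mu$-class of $F$ determines the $J$-class of $DF$. Hence we may define
\[
\Hs:=\{F\in L^2(\mu):DF\in L^2(J)\},\qquad
\|F\|_\Hs^2:=\|F\|^2_{L^2(\mu)}+\|DF\|^2_{L^2(J)}.
\]
A cylinder function $F$ depends only on $\gamma\cap\Lambda$ for some compact $\Lambda$, so that $|DF|\le2\|F\|_\infty\one_{S_\Lambda}$. By (J2), $\FC\subset\Hs$. We write $g(t):=(t\vee0)\wedge1$.

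\begin{lem}\label{dirichlet}
The form $(\E,\FC)$ is closable on $L^2(\mu)$, and its closure $(\E,D(\E))$ is a Dirichlet form.
\end{lem}

\begin{proof}
Suppose that $F_n\to F$ in $L^2(\mu)$ and $DF_n\to W$ in $L^2(J)$. Along a subsequence $F_n\to F$ $\mu$-a.e., and then $DF_n\to DF$ $J$-a.e.\ by (J1). So $W=DF$, which shows that $\Hs$ is a Hilbert space. Hence the form is closable, $D(\E)$ is the closure of $\FC$ in $\Hs$, and \eqref{form} holds on $D(\E)$.

We have $|Dg(F)|\le|DF|$. Therefore
\begin{equation}\label{weak}
F_n\to F\text{ in }\Hs\quad\Longrightarrow\quad g(F_n)\to g(F)\text{ weakly in }\Hs,
\end{equation}
because the sequence $g(F_n)$ is bounded in $\Hs$ and tends to $g(F)$ in $L^2(\mu)$. Now $g$ maps $\FC$ into itself, and closed subspaces of $\Hs$ are weakly closed. So $F\in D(\E)$ implies $g(F)\in D(\E)$ and $\E(g(F),g(F))\le\E(F,F)$.
\end{proof}

The next lemma is the heart of the proof.

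\begin{lem}\label{key}
There is a function $V:\Gamma\to[0,\infty]$ that belongs to $D(\E)$ and is such that $K_N:=\{V\le N\}$ is a compact subset of $\Gamma$ for every $N\in\N$.
\end{lem}

\begin{proof}
Choose non-empty compact sets $\Lambda_n$ with union $X$, each contained in the interior of the next. For $n\in\N$ and $\eps>0$, cover $\Lambda_n$ by finitely many balls $B(a,\eps)$, $a\in A_{n,\eps}\subset\Lambda_n$. Put $\varphi_{a,\eps}(x):=g(2-\dist(x,a)/\eps)$, so that
\[
\one_{B(a,\eps)}\le\varphi_{a,\eps}\le\one_{B(a,2\eps)}.
\]
We only consider $\eps$ so small that the $2\eps$-neighbourhood of $\Lambda_n$ lies in $\Lambda_{n+1}$. Define
\[
u_{n,\eps}(\eta):=g\Big(\max_{a\in A_{n,\eps}}\la\varphi_{a,\eps},\eta\ra-1\Big),\qquad\eta\in\ddot\Gamma.
\]
This function is continuous, and its restriction to $\Gamma$ lies in $\FC$.

Fix $n$. For $\gamma\in\Gamma$, the set $\gamma\cap\Lambda_{n+1}$ is finite. Once $4\eps$ is smaller than all distances between its distinct points, each ball $B(a,2\eps)$ contains at most one point of $\gamma$, and $u_{n,\eps}(\gamma)=0$. Thus $u_{n,\eps}\to0$ everywhere on $\Gamma$ as $\eps\to0$. Moreover,
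\[
0\le u_{n,\eps}\le1,\qquad|Du_{n,\eps}|\le\one_{S_{\Lambda_{n+1}}}.
\]
By (J2) and dominated convergence, $\|u_{n,\eps}\|_\Hs\to0$. Choose $\eps_n$ such that $u_n:=u_{n,\eps_n}$ satisfies $\|u_n\|_\Hs\le2^{-n}$, and set
\[
V:=\sum_{n=1}^\infty n\,u_n.
\]
The series converges in $\Hs$, so $V\in D(\E)$.

The same series defines a lower semicontinuous function on $\ddot\Gamma$, so the set $\{\eta\in\ddot\Gamma:V(\eta)\le N\}$ is closed. Let $\eta$ belong to this set, and let $n>N$. Then $u_n(\eta)<1$, so each ball $B(a,\eps_n)$, $a\in A_{n,\eps_n}$, has $\eta$-mass less than $2$, hence at most $1$. These balls cover $\Lambda_n$. Consequently $\eta$ has no multiple point in $\Lambda_n$, and $\eta(\Lambda_n)\le|A_{n,\eps_n}|$. As this holds for all $n>N$, the set is contained in $\Gamma$ and is compact.
\end{proof}

We recall some terminology from \cite[Chaps.~III and IV]{MR}. An increasing sequence of closed sets is a {\it nest} if the functions in $D(\E)$ that vanish a.e.\ outside some member of the sequence are dense in $D(\E)$. A property holds {\it quasi-everywhere} (q.e.) if it holds on the union of some nest; it then holds $\mu$-a.e. A function is {\it quasi-continuous} if its restriction to each member of some nest is continuous. The form is {\it quasi-regular} if
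\begin{itemize}
\item[(i)] there is a nest of compact sets;
\item[(ii)] the functions with a quasi-continuous version are dense in $D(\E)$;
\item[(iii)] countably many quasi-continuous functions from $D(\E)$ separate the points of the union of some nest.
\end{itemize}

\begin{lem}\label{qr}
The form $(\E,D(\E))$ is quasi-regular on $\Gamma$.
\end{lem}

\begin{proof}
Cylinder functions are continuous and dense in $D(\E)$, and the functions $\arctan\la f_j,\cdot\ra\in\FC$ separate the points of $\Gamma$. This gives (ii) and (iii).

For (i), let $F\in\FC$ with $0\le F\le1$. The function $g(F-V/N)$ lies in $D(\E)$ and vanishes outside $K_N$. By \eqref{weak}, it converges weakly to $g(F)=F$ as $N\to\infty$. Since such $F$ span $\FC$, the linear space of those functions in $D(\E)$ that vanish a.e.\ outside some $K_N$ is weakly dense, hence dense. So $(K_N)$ is a nest.
\end{proof}

Let $H\ge0$ be the self-adjoint operator of $(\E,D(\E))$. Consider a Markov process with paths $\mathbf X(t)$, laws $\mathbf P_\gamma$ and transition function $p_t$. It is {\it properly associated} with the form if $p_tF$ is a quasi-continuous version of $e^{-tH}F$ for all $t>0$ and all (versions of) $F\in L^2(\mu)$. It {\it solves the martingale problem} for $(-H,D(H))$ if, for every $G\in D(H)$ with quasi-continuous version $\widetilde G$,
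\begin{equation}\label{mart}
\widetilde G(\mathbf X(t))-\widetilde G(\mathbf X(0))+\int_0^t(HG)(\mathbf X(s))\,ds,\qquad t\ge0,
\end{equation}
is a $\mathbf P_\gamma$-martingale for q.e.\ $\gamma$, with respect to the filtration of the process. Two processes are {\it $\mu$-equivalent} if their transition functions agree on a Borel set of full measure that is invariant for both.

Here is the part of the general theory that we quote.

\begin{prop}\label{general}
Let $\mu$ be a probability measure on a metrizable Lusin space. Let $(\E,D(\E))$ be a quasi-regular symmetric Dirichlet form on $L^2(\mu)$ such that $1\in D(\E)$ and $\E(1,1)=0$.
\begin{itemize}
\item[\rm(a)] Some conservative Hunt process $\mathbf M$ is properly associated with the form {\rm\cite[Theorem~IV.3.5 and Proposition~V.2.15]{MR}}.
\item[\rm(b)] Every right process whose transition function induces the semigroup $e^{-tH}$ on $L^2(\mu)$ is properly associated with the form and is $\mu$-equivalent to $\mathbf M$ {\rm\cite[Theorems~IV.6.7 and IV.6.4]{MR}}.
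\item[\rm(c)] $\mathbf M$ solves the martingale problem for $(-H,D(H))$. {\rm(This is Fukushima's decomposition for elements of $D(H)$, see \cite[Section~5.2]{FOT} and \cite[Chap.~VI]{MR}.)}
\end{itemize}
\end{prop}

In (a), as usual, an exceptional set of starting points is turned into traps, so that the lifetime is infinite from every starting point. We can now prove \cite[Theorem~3.1]{KLR}.

\begin{theorem}\label{main}
Assume \eqref{GNZ}, \eqref{finite} and \eqref{rates}.

{\rm1)} There is a conservative Hunt process $\mathbf M$ on $\Gamma$ that is properly associated with $(\E,D(\E))$, and it is unique up to $\mu$-equivalence. This process is $\mu$-symmetric, and $\mu$ is invariant for it.

{\rm2)} $\mathbf M$ solves the martingale problem for $(-H,D(H))$. Every Hunt process $\mathbf M'$ on $\Gamma$ that solves this problem and has $\mu$ as an invariant measure is $\mu$-equivalent to $\mathbf M$.
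\end{theorem}

\begin{proof}
1) We have $1\in\FC$ and $\E(1,1)=0$. By Lemmas~\ref{dirichlet} and \ref{qr}, Proposition~\ref{general} applies on $\Gamma$, and its parts (a) and (b) give existence and uniqueness. Since $e^{-tH}$ is self-adjoint, $\int G\,p_tF\,d\mu=\int F\,p_tG\,d\mu$ for bounded measurable $F,G$. Monotone convergence extends this to all measurable $F,G\ge0$. Taking $G=1$ gives invariance.

2) The first assertion is Proposition~\ref{general}(c). Let $p'_t$ be the transition function of $\mathbf M'$. By invariance of $\mu$ and Jensen's inequality, $(p'_t)$ is a contraction semigroup on $L^2(\mu)$. It is strongly continuous, because right continuity of the paths gives $p'_tF\to F$ pointwise and boundedly as $t\to0$ for $F\in\FC$. Call its generator $-H'$. Taking expectations in \eqref{mart}, we get
\[
p'_tG-G=-\int_0^tp'_sHG\,ds\quad\text{in }L^2(\mu),\qquad G\in D(H).
\]
So $H'$ extends $H$. Since $1+H$ is surjective and $1+H'$ is injective, $H'=H$. Hence $p'_t=e^{-tH}$ on $L^2(\mu)$, and Proposition~\ref{general}(b) completes the proof.
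\end{proof}

\section{Further examples}\label{examples}

The model entered the proof only through Lemma~\ref{jump}. Therefore the conclusions of Theorem~\ref{main} hold for the form \eqref{form} whenever $\mu$ is a probability measure on $\Gamma$ and $J$ is a measure on $\Gamma\times\Gamma$ satisfying (J1) and (J2). We give two applications.

\subsection{Glauber dynamics}

Let $\mu$ satisfy \eqref{GNZ}, and let $d:X\times\Gamma\to[0,\infty)$ be a measurable death rate with
\[
\int_\Gamma\mu(d\gamma)\int_\Lambda\gamma(dx)\,d(x,\gamma)<\infty\quad\text{for every compact }\Lambda\subset X.
\]
Let $J$ be the image of $d(x,\gamma)\,\gamma(dx)\mu(d\gamma)$ under $(x,\gamma)\mapsto(\gamma,\gamma\setminus x)$. The displayed condition is (J2). If $\mu(A)=0$, then \eqref{GNZ} gives
\[
\int_\Gamma\mu(d\gamma)\int_X\gamma(dx)\,\one_A(\gamma\setminus x)
=\int_A\mu(d\gamma)\int_Xz\,m(dx)\,e^{-E(x,\gamma)}=0,
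\]
and (J1) follows. This yields the birth-and-death processes of \cite{KL} and \cite[Section~5.1]{KLR}.

\subsection{Point processes with a Papangelou intensity}

Suppose that $\mu$ satisfies \eqref{GNZ} with $ze^{-E}$ replaced by an arbitrary measurable function $r:X\times\Gamma\to[0,\infty]$. The function $r$ may vanish, as it does for hard-core interactions. Assume \eqref{rates}, and replace \eqref{finite} by the requirement that $c(x,y,\gamma)=0$ whenever $r(y,\gamma\setminus x)=0$.

Property (J2) holds as before. For (J1), repeat the proof of Lemma~\ref{jump} with
\[
h(\gamma):=\int_Xr(y,\gamma)\one_A(\gamma\cup y)\,m(dy).
\]
It shows that $r(y,\gamma\setminus x)\one_A(\gamma\setminus x\cup y)=0$ for $m(dy)\gamma(dx)\mu(d\gamma)$-a.e.\ $(x,y,\gamma)$, whence $J(\Gamma\times A)=0$. We obtain the Kawasaki dynamics of \cite[Theorem~3.1]{LO} and \cite[Theorem~2.1(i),(ii)]{LL}, without the additional square-integrability condition imposed there to prove closability.

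\end{document}
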